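\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Thin multiplicative Sidon sets and a constant of Erd\H{o}s}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of positive integers is {\it $g$-thin} if every rational number other than $1$ is a quotient of two of its members in at most $g$ ways. The case $g=1$ gives the multiplicative Sidon sets. Erd\H{o}s showed that the largest of these in $[1,n]$ exceeds $\pi(n)$ by an amount of order $n^{3/4}(\log n)^{-3/2}$, and he asked for the constant. We solve the corresponding problem for large $g$: if $g\to\infty$, however slowly, and $g=o(\sqrt n/\log n)$, then the largest $g$-thin subset of $[1,n]$ has
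\[
\pi(n)+(C+o(1))\sqrt g\,\frac{n^{3/4}}{(\log n)^{3/2}}
\]
members, where $C$ is the value of an explicit variational problem. Sets made of primes and products of two primes fall short of this. For $g=1$ we do not decide whether the constant exists, but we confine the lower and upper limits to $[3.72,\,9.11]$.
\end{abstract}

\section{Introduction and statement of results}

A set of integers greater than $1$ is {\it $2$-primitive} if none of its members divides the product of two others. A set of positive integers is a {\it multiplicative Sidon set} if the products of its pairs of members are all different. The primes have both properties, and in 1938 Erd\H{o}s \cite{E38} began to investigate how much better than the primes one can do.

For $2$-primitive sets much is now known. Chan, Lichtman and Pomerance \cite{CLP} showed that the primes maximize $\sum_{a\le n}a^{-\lambda}$ for every $\lambda\ge0.7983$. This gave the $2$-primitive case of the Erd\H{o}s conjecture on $\sum 1/(a\log a)$, which Lichtman \cite{Li} later proved in full. As for cardinality, Erd\H{o}s showed that the maximum in $[1,n]$ exceeds $\pi(n)$ by an amount of order $n^{2/3}/(\log n)^2$. Chojecki \cite{Ch} has recently found the constant to be $27/2$, under the convention that the two other members may coincide.

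The companion problem for Sidon sets has resisted. Throughout, put
\[
R=R(n):=\frac{n^{3/4}}{(\log n)^{3/2}}.
\]
Erd\H{o}s \cite{E38,E69} proved that the largest multiplicative Sidon set in $[1,n]$ has between $\pi(n)+c_1R$ and $\pi(n)+c_2R$ members, for some $c_1,c_2>0$. He asked whether the true size is $\pi(n)+(c+o(1))R$ for a constant $c$. This is Problem 425 in \cite{Bl}; see also \cite{DMT}.

We consider this question with a bound on the number of representations in place of uniqueness. Borrowing a term from the additive theory \cite{BFR}, call a set $A$ of positive integers {\it $g$-thin} if
\[
\#\{(a,b)\in A^2: a/b=r\}\le g\qquad\text{for every rational } r\ne1.
\]
Let $F_g(n)$ be the largest size of a $g$-thin subset of $[1,n]$. The $1$-thin sets are the multiplicative Sidon sets.

To state the answer, put
\[
m(x,y):=\Big\lfloor\frac1{xy}\Big\rfloor\qquad(x,y>0).
\]
Call a symmetric measurable function $W:(0,\infty)^2\to[0,\infty)$ {\it admissible} if
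\begin{equation}\label{eq:adm}
\int_0^\infty m(x,y)W(x,y)^2\,dy\le1\qquad\text{for all }x>0,
\end{equation}
and define
\begin{equation}\label{eq:C}
C:=\sqrt2\,\sup_{W\text{ admissible}}\ \int_0^\infty\!\!\int_0^\infty m(x,y)W(x,y)\,dx\,dy.
\end{equation}

\begin{thm}\label{thm:main}
Suppose that $g=g(n)\to\infty$ and $g=o(\sqrt n/\log n)$. Then
\[
F_g(n)=\pi(n)+(C+o(1))\sqrt g\,\frac{n^{3/4}}{(\log n)^{3/2}}.
\]
\end{thm}

Since $g$ may grow arbitrarily slowly, the theorem also applies to large fixed $g$: the lower and upper limits in $n$ of $(F_g(n)-\pi(n))/(\sqrt g R)$ both tend to $C$ as $g\to\infty$. The upper bound needs no hypothesis on $g$.

\begin{thm}\label{thm:upper}
As $n\to\infty$ we have, uniformly for $g\ge1$,
\[
F_g(n)\le\pi(n)+(C+o(1))\sqrt g\,R.
\]
For $g$-thin sets whose members have at most two prime factors, counted with multiplicity, $C$ may be replaced by
\[
2^{3/2}\int_0^1\sqrt{1/x-x}\,dx=4.944\cdots.
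\]
\end{thm}

We do not have a closed form for $C$, but simple test functions give the following.

\begin{prop}\label{prop:C}
We have $7.86<C<9.11$.
\end{prop}

Erd\H{o}s's construction uses the large primes together with products $pp'$, where $\{p,p'\}$ runs over the edges of a graph without $4$-cycles. For large $g$, no choice of graph makes a set of this shape extremal.

\begin{cor}\label{cor}
Under the hypotheses of Theorem \ref{thm:main}, and for $n$ large, every largest $g$-thin subset of $[1,n]$ has at least $2.9\sqrt g\,R$ members with three or more prime factors.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main} and Proposition \ref{prop:C}, the set has more than $\pi(n)+7.86\sqrt gR$ members. By Theorem \ref{thm:upper}, at most $\pi(n)+4.95\sqrt gR$ of them have two or fewer prime factors.
\end{proof}

The extra members are numbers $dpp'$ with $p\approx x\sqrt n$, $p'\approx y\sqrt n$ and a bounded cofactor $d$. The function $m(x,y)$ counts the available cofactors, and $W(x,y)$ is the scaled density with which each is used. Cofactors help for $g=1$ too.

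\begin{thm}\label{thm:sidon}
For multiplicative Sidon sets,
\[
3.72<\liminf_{n\to\infty}\frac{F_1(n)-\pi(n)}{R}\le\limsup_{n\to\infty}\frac{F_1(n)-\pi(n)}{R}\le C<9.11.
\]
\end{thm}

Theorem \ref{thm:sidon} does not answer Erd\H{o}s's question for $g=1$, and we do not know whether $C$ is attained in that case. Numerical bounds have been posted informally in the discussion accompanying \cite{Bl}. As far as we recall, the best of these are about $3.5$ and $13.1$.

Two earlier ideas underlie the proofs. The upper bound follows the plan of Erd\H{o}s \cite{E38,E69}, which is to factor each member in two and count paths in the resulting graph; see \cite{LP,CYY} for later versions. The lower bound uses unions of parabolas over a finite field. This device is due to Ruzsa \cite{Ru} and to Cilleruelo, Ruzsa and Vinuesa \cite{CRV}, who expressed the size of additive $B_2[g]$ sets, for large $g$, through a continuous extremal problem. Theorem \ref{thm:main} is a multiplicative counterpart of their result. What allows the two bounds to meet here is that \eqref{eq:adm} records only the quotients $p/\tilde p$ of two primes of nearly equal size, and yet, by the Cauchy--Schwarz inequality, it controls every other quotient in our construction.

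We write
\[
L=\log n,\qquad \nu=\frac{2\sqrt n}{L},\qquad\text{so that}\quad \nu^{3/2}=2^{3/2}R.
\]
By the prime number theorem, for fixed $0\le\alpha<\beta$ there are $(\beta-\alpha+o(1))\nu$ primes in $(\alpha\sqrt n,\beta\sqrt n]$.

\section{Combinatorial lemmas}

We begin with the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}, in the form we need.

\begin{lem}\label{lem:kst}
Let $A$ be $g$-thin, let $U,V$ be finite sets of positive integers, and let $G\subset U\times V$ be a set of pairs $(u,v)$ with $uv\in A$. Write $\deg v=\#\{u:(u,v)\in G\}$. Then
\[
\sum_{v\in V}\deg v\,(\deg v-1)\le g|U|^2\qquad\text{and}\qquad |G|\le|V|+|U|\sqrt{g|V|}.
\]
\end{lem}

\begin{proof}
If $u\ne u'$, each $v$ with $(u,v),(u',v)\in G$ gives a different representation $u/u'=(uv)/(u'v)$. So there are at most $g$ such $v$, and summing over $u,u'$ gives the first inequality. It implies $\sum_v\max(\deg v-1,0)^2\le g|U|^2$, and the second inequality follows by Cauchy--Schwarz.
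\end{proof}

The next lemma sorts the integers up to $n$ by how they factor. Let $\mathcal B$ be the set of products of two primes, not necessarily distinct, from the interval $(n^{1/4}L^{-6},\,n^{1/4}L^2)$.

\begin{lem}\label{lem:factor}
If $n$ is large, every positive integer $a\le n$ has a factorization of one of the following kinds.
\begin{enumerate}
\item[(i)] $a=uv$, where $u\le\sqrt n\,L^{-4}$, and $v$ is either prime or at most $n^{3/4}L^{-2}$.
\item[(ii)] $a=dww'$, where $\sqrt n\,L^{-4}<w\le w'$, and each of $w,w'$ is either prime or in $\mathcal B$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that (i) fails. Taking $u=1$ shows that $a>n^{3/4}L^{-2}$. Also $a$ has no divisor $u$ in $[n^{1/4}L^2,\sqrt nL^{-4}]$, since then $a/u\le n^{3/4}L^{-2}$. Call a divisor of $a$ {\it small} or {\it large} according as it lies below or above this interval. Thus $a$ itself is large.

Let $w$ be a large divisor all of whose proper divisors are small. Suppose that $w$ is composite, and let $p$ be any prime dividing it. Both $p$ and $w/p$ are small, so
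\[
w<\sqrt nL^4\qquad\text{and}\qquad n^{1/4}L^{-6}<\frac{w}{w/p}=p<n^{1/4}L^2.
\]
A product of three such primes exceeds $\sqrt nL^4$, so $w\in\mathcal B$.

Thus $w$ is prime or lies in $\mathcal B$, and in either case it is an allowed value of $v$ in (i). As (i) fails, $a/w$ is large. Hence $a/w$ has a large divisor $w'$ all of whose proper divisors are small, and $w'$ too is prime or lies in $\mathcal B$. Exchanging $w$ and $w'$ if necessary gives (ii).
\end{proof}

Our construction requires several sets of prescribed sizes whose mutual differences are evenly spread. We adapt the argument of \cite{CRV}. We use Weil's bound in this form \cite[Theorem 5.41]{LN}: if $q$ is an odd prime, $\chi$ is the quadratic character of $\mathbb F_q$, and $f\in\mathbb F_q[X]$ is a monic quartic that is not a square, then $|\sum_{s\in\mathbb F_q}\chi(f(s))|\le3\sqrt q$.

\begin{lem}\label{lem:parabola}
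Let $q$ be an odd prime, and let $t_1,\dots,t_\kappa$ be nonnegative integers with sum $H\le q/2$. There are pairwise disjoint sets $S_1,\dots,S_\kappa\subset\mathbb F_q^2$ with $|S_\alpha|=(q-1)t_\alpha$ such that, for all $\alpha,\beta$ and all nonzero $z\in\mathbb F_q^2$,
\[
\#\{(\sigma,\sigma')\in S_\alpha\times S_\beta:\sigma-\sigma'=z\}\le t_\alpha t_\beta+4\kappa^2H\Big(H+\frac{3H^2}{\sqrt q}\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
For $a\in\mathbb F_q^*$ let $\Pi_a=\{(x,x^2/a):x\in\mathbb F_q^*\}$. These sets are pairwise disjoint. Let $z=(u,v)\ne0$. A representation of $z$ as an element of $\Pi_a-\Pi_b$ is determined by a solution $x$ of
\[
(x+u)^2/a-x^2/b=v.
\]
If $a=b$, there is at most one solution. If $a\ne b$, the equation reads $(b-a)x^2+2bux+bu^2-abv=0$, and it has
\begin{equation}\label{eq:roots}
1+\chi(ab)\,\chi\big(u^2-(a-b)v\big)
\end{equation}
solutions.

Partition $\{1,\dots,H\}$ into sets $K_\alpha$ of sizes $t_\alpha$. Call $s\in\mathbb F_q$ {\it allowed} if $s+1,\dots,s+H$ are all nonzero. At least $q/2$ values are allowed, and for such an $s$ we put $S_\alpha=\bigcup_{a\in K_\alpha}\Pi_{s+a}$. By \eqref{eq:roots}, each count in the lemma is at most $t_\alpha t_\beta+E(s)$, where
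\[
E(s)=\sum_{\alpha,\beta}\ \sum_{0<|l|<H}|T_{\alpha\beta l}(s)|,\qquad
T_{\alpha\beta l}(s)=\sum_{\substack{a\in K_\alpha,\ b\in K_\beta\\a-b=l}}\chi\big((s+a)(s+b)\big).
\]

If $(a,b)\ne(a',b')$ and $a-b=a'-b'=l\ne0$, then $(X+a)(X+b)(X+a')(X+b')$ is not a square. Indeed, a square would require $a=b'$ and $b=a'$, and so $l=-l$. Weil's bound therefore gives
\[
\frac1q\sum_{s\in\mathbb F_q}T_{\alpha\beta l}(s)^2\le H+\frac{3H^2}{\sqrt q}.
\]
So the mean of $E(s)$ over $\mathbb F_q$ is at most $2\kappa^2H(H+3H^2/\sqrt q)^{1/2}$. Some allowed $s$ has $E(s)$ at most twice this, and we choose that $s$.
\end{proof}

The last lemma is needed only for Theorem \ref{thm:sidon}. There are ten primes up to $30$, and we identify the integers $1,\dots,30$ with their exponent vectors in $\mathbb Z^{10}$. Maps like those in the proof are known as logarithms; see \cite{FP}.

\begin{lem}\label{lem:tile}
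For each $1\le k\le30$, the lattice $\mathbb Z^{10}$ can be partitioned into translates of the set of exponent vectors of $1,\dots,k$.
\end{lem}

\begin{proof}
It is enough to find a homomorphism from $\mathbb Z^{10}$ to an abelian group of order $k$ that is injective on $1,\dots,k$, for we may then translate by its kernel. Send the primes above $k$ to the identity. If $k+1$ is prime, reduce the other primes modulo $k+1$. If $2k+1$ is prime, map them to $(\mathbb Z/(2k+1)\mathbb Z)^*/\{\pm1\}$.

Seven values of $k$ remain. For these we use $\mathbb Z/k\mathbb Z$, and give the primes up to $k/2$ the following images.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|cccccc|}
\hline
$k$&2&3&5&7&11&13\\
\hline
7&1&3&&&&\\
13&1&4&9&&&\\
17, 19&1&5&8&14&&\\
24, 25&1&5&12&18&20&\\
27&1&5&12&18&20&25\\
\hline
\end{tabular}
\end{center}
In each case the integers up to $k$ composed of these primes have distinct images. The primes in $(k/2,k]$ receive the unused residues.
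\end{proof}

\section{Proof of Theorem \ref{thm:upper}}

Let $A\subset[1,n]$ be $g$-thin, and fix $0<\eta<1$. Choose for each member of $A$ one factorization as in Lemma \ref{lem:factor}. All estimates in this section are uniform in $g$, and implied constants are absolute unless marked otherwise.

\subsection{Unbalanced factorizations}

Consider the members of kind (i). For $T=2^j$ with $j\ge-1$, let $V_T$ be the set of $v\in(T,2T]$ which are primes up to $n$ or integers up to $n^{3/4}L^{-2}$. If $v\in V_T$, then $u\le\min(\sqrt nL^{-4},n/T)$. By Lemma \ref{lem:kst}, the number of members of kind (i) is at most
\begin{equation}\label{eq:kind1}
\sum_T\Big(|V_T|+\sqrt{2gT}\,\min\Big(\frac{\sqrt n}{L^4},\frac nT\Big)\Big)
\le\pi(n)+O\Big(\frac{\sqrt g\,n^{3/4}}{L^2}\Big).
\end{equation}
Here the second summand decays geometrically on both sides of $T=\sqrt nL^4$. The error term is $o(\sqrt gR)$.

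\subsection{Balanced factorizations}

For $z\ge\sqrt n/(2L^4)$ we have $\pi(z)\ll z/L$. By the estimates of Chebyshev and Mertens, we also have
\[
|\mathcal B\cap[1,z]|\le\sum_{n^{1/4}L^{-6}<p<n^{1/4}L^2}\pi(z/p)\ll\frac{z\log L}{L^2}.
\]
Divide the members $dww'$ of kind (ii) into four classes, according to which of $w,w'$ are prime. In a given class let $\delta=1/L$ if $w$ is prime and $\delta=(\log L)/L^2$ otherwise, and define $\delta'$ from $w'$ in the same way.

Suppose that $T<w\le2T$, with $T$ a power of $2$, so that $\sqrt n/(2L^4)\le T<\sqrt n$. There are $O(\delta T)$ possible values of $w$. Since $dw'\le n/T$ and $w'>T$, the number of possible values of $dw'$ is
\[
\ll\sum_{d\le n/T^2}\frac{\delta'n}{dT}\ll\frac{\delta'n}{T}\log\frac{2n}{T^2}.
\]
Put $x=T/\sqrt n$. Lemma \ref{lem:kst}, applied to the pairs $(w,dw')$, bounds the number of these members by
\[
\frac nT+O\Big(\sqrt g\,\delta\sqrt{\delta'}\,n^{3/4}\sqrt{x\log(2/x^2)}\Big)
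\le\frac nT+O\big(\sqrt g\,\delta\sqrt{\delta'}\,n^{3/4}x^{1/4}\big).
\]

Now sum over $T$. The terms $n/T$ contribute $O(\sqrt nL^4)$. If $w$ or $w'$ is composite, then $\delta\sqrt{\delta'}=o(L^{-3/2})$, so those three classes have $o(\sqrt gR)$ members. In the remaining class, the members with $w\le\eta\sqrt n$ number $O(\eta^{1/4}\sqrt gR)$ for large $n$, and those with $w=w'>\eta\sqrt n$ number $O_\eta(\sqrt n)$.

Together with \eqref{eq:kind1}, this shows that for large $n$
\begin{equation}\label{eq:reduce}
|A|\le\pi(n)+|A^*|+O(\eta^{1/4}\sqrt gR),
\end{equation}
where $A^*$ is the set of members $dpp'$ of $A$ with $p,p'$ distinct primes in $(\eta\sqrt n,\sqrt n/\eta]$. For such a member $d<\eta^{-2}$, so both $d$ and $\{p,p'\}$ are determined by the product.

\subsection{The main term}

Partition $(\eta,1/\eta]$ into finitely many intervals $I_i=(x_i,x_{i+1}]$ with $x_{i+1}\le(1+\eta)x_i$. Let $\mu_i$ be the length of $I_i$, and let $P_i$ be the set of primes in $\sqrt n\,I_i$. Thus $|P_i|=(1+o(1))\mu_i\nu$.

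Let $e_{ij}$ count the triples $(d,p,p')$ with $p\in P_i$, $p'\in P_j$, $p\ne p'$ and $dpp'\in A$. Then $e_{ij}=e_{ji}$ and $|A^*|=\frac12\sum_{i,j}e_{ij}$. Every such triple has $d\le m_{ij}:=m(x_i,x_j)$.

Fix $i$, and apply Lemma \ref{lem:kst} to the pairs $(p,dp')$ arising from these triples, with
\[
U=P_i,\qquad V=\bigcup_jV_j,\qquad V_j=\{dp':p'\in P_j,\ d\le m_{ij}\}.
\]
The sets $V_j$ are disjoint, and $|V_j|=m_{ij}|P_j|$. The second inequality of the lemma gives $\sum_v\deg v=O_\eta(\sqrt g\,\nu^{3/2})=o(g\nu^2)$. The first then gives $\sum_v(\deg v)^2\le(1+o(1))g|P_i|^2$. By Cauchy--Schwarz on each $V_j$,
\begin{equation}\label{eq:second}
\sum_{j:\,m_{ij}>0}\frac{e_{ij}^2}{m_{ij}|P_j|}\le(1+o(1))\,g|P_i|^2.
\end{equation}
Define $W_{ij}$ by $e_{ij}=\sqrt g\,\nu^{3/2}m_{ij}\mu_i\mu_jW_{ij}$, with $W_{ij}=0$ when $m_{ij}=0$. For large $n$, \eqref{eq:second} gives
\begin{equation}\label{eq:discrete}
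\sum_jm_{ij}\mu_jW_{ij}^2\le1+\eta\qquad\text{for every }i.
\end{equation}

Let $J_i=I_i/(1+\eta)$. On $J_i\times J_j$ we have $xy\le x_ix_j$, and so $m(x,y)\ge m_{ij}$. Put $W(x,y)=m_{ij}W_{ij}/m(x,y)$ on each $J_i\times J_j$ with $m_{ij}>0$, and $W=0$ elsewhere. By \eqref{eq:discrete}, $W$ is admissible. Hence
\[
|A^*|=\sqrt{2g}\,R\sum_{i,j}m_{ij}\mu_i\mu_jW_{ij}
=(1+\eta)^2\sqrt{2g}\,R\iint mW\le(1+\eta)^2C\sqrt gR.
\]
We insert this in \eqref{eq:reduce} and let $\eta\to0$ to obtain the first assertion of the theorem.

If the members of $A$ have at most two prime factors, then $d=1$ throughout $A^*$. The same argument applies with $\min(m,1)$ in place of $m$. It produces a symmetric $W$, supported on $xy\le1$, with $\int W(x,y)^2\,dy\le1$ for all $x$. For such a function,
\[
\iint W=2\int_0^1\!\!\int_x^{1/x}W(x,y)\,dy\,dx\le2\int_0^1\sqrt{1/x-x}\,dx,
\]
which gives the second assertion. \qed

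\begin{remark}
Sidon sets are often defined by asking only that the products $ab$ with $a<b$ be distinct. The proof covers this convention too, because it suffices to forbid $g+1$ representations of a quotient by $2g+2$ different members. Indeed, in the first two subsections each member of $A$ supplies just one pair $(u,v)$. In the third, a common neighbor $dp'$ of two primes $p_1,p_2$ has $p'\ne p_1,p_2$, so again the members involved are different. Our results therefore hold under either convention.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}

In view of Theorem \ref{thm:upper}, only the lower bound remains. Fix $0<\varepsilon<1$, and choose an admissible $W$ with $\sqrt2\iint mW>C-\varepsilon$. In this section implied constants may depend on $\varepsilon$ and $W$.

\subsection{The construction}

Let $\mu$ be the reciprocal of a positive integer, and let $N=\mu^{-2}$. For $1\le i,j\le N$ put
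\[
I_i=((i-1)\mu,i\mu],\qquad m_{ij}=m(i\mu,j\mu)\le N.
\]
Then $m_{ij}\le m$ on $I_i\times I_j$. Let $W_{ij}$ be the mean of $W$ on this square if $m_{ij}>0$, and let $W_{ij}=0$ otherwise. Averaging \eqref{eq:adm} over $x\in I_i$ and applying Cauchy--Schwarz gives
\begin{equation}\label{eq:stepadm}
\mu\sum_jm_{ij}W_{ij}^2\le1\qquad\text{for every }i.
\end{equation}
As $\mu\to0$, the step function with values $m_{ij}$ tends to $m$ almost everywhere. By Fatou's lemma we may therefore fix $\mu$ so that
\begin{equation}\label{eq:stepval}
\sqrt2\,\mu^2\sum_{i,j}m_{ij}W_{ij}>C-\varepsilon.
\end{equation}

By the prime number theorem, there is a prime $q$ with $q^2=(1+o(1))\mu\nu$ such that each interval $\sqrt n\,I_i$ contains at least $q^2$ primes greater than $N$. Let $P_i$ consist of $q^2$ of these. We call the members of $\bigcup_iP_i$ {\it vertices}. Choose a map $\phi$ from the vertices to $\mathbb F_q^2$ that is a bijection on each $P_i$.

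Put $t_{ij}=\lfloor(1-\varepsilon)W_{ij}\sqrt{g\mu}\rfloor$. By \eqref{eq:stepadm},
\begin{equation}\label{eq:t}
\sum_jm_{ij}t_{ij}^2\le(1-\varepsilon)^2g\qquad\text{for every }i.
\end{equation}
Apply Lemma \ref{lem:parabola} with one index for each triple $(i,j,d)$ having $i\le j$ and $1\le d\le m_{ij}$, and attach the integer $t_{ij}$ to this index. Here $\kappa=O(1)$, and $H=O(\sqrt g)=o(q)$ because $g=o(\nu)$. We obtain disjoint sets $S_{ijd}\subset\mathbb F_q^2$ of sizes $(q-1)t_{ij}$, and we set $S_{jid}=S_{ijd}$. Since $g\to\infty$, the error term in the lemma is
\begin{equation}\label{eq:err}
O(g^{3/4}+gq^{-1/4})=o(g).
\end{equation}

Now let
\[
B=\bigcup_{i,j}\{dpp':\ p\in P_i,\ p'\in P_j,\ p\ne p',\ d\le m_{ij},\ \phi(p)+\phi(p')\in S_{ijd}\},
\]
and let $A$ be the union of $B$ with the set of primes in $(\sqrt n/\mu,n]$. Each member of $B$ is at most $m_{ij}\,ij\mu^2n\le n$. It determines $d$ and $\{p,p'\}$, because the vertices exceed $N$.

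Given $i,j,d$ and $p\in P_i$, there are at least $(q-1)t_{ij}-1$ choices of $p'$. Thus
\[
|B|\ge\frac12\sum_{i,j}m_{ij}\,q^2\big((q-1)t_{ij}-1\big)
=(1-\varepsilon+o(1))\,\frac{\sqrt g\,\nu^{3/2}}2\,\mu^2\sum_{i,j}m_{ij}W_{ij}.
\]
Only $O(\nu)=o(R)$ primes up to $n$ are missing from $A$. So by \eqref{eq:stepval},
\begin{equation}\label{eq:size}
|A|\ge\pi(n)+\big((1-\varepsilon)(C-\varepsilon)+o(1)\big)\sqrt gR.
\end{equation}

\subsection{Counting quotients}

We show that $A$ is $g$-thin for large $n$. Let $r\ne1$, and consider the representations $r=a/b$ with $a,b\in A$.

A prime in $(\sqrt n/\mu,n]$ divides no other member of $A$. If it serves as $a$ or $b$ in one representation, it must do so in all, and then the representation is unique. So we may assume that every representation has $a,b\in B$.

For fixed $i,j$ the sets $S_{ijd}$ are disjoint, so a member of $B$ is determined by its two vertices. Hence $a$ and $b$ share at most one vertex. If they share none, then four vertices occur in the factorization of $r$. These determine $a$ and $b$, and the representation is again unique.

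There remains the case $r=\rho p/\tilde p$, where $p\in P_i$ and $\tilde p\in P_k$ are different vertices and no vertex occurs in the factorization of $\rho$. Every representation now has the form
\[
a=dpw,\qquad b=d'\tilde pw,\qquad d/d'=\rho,
\]
where $w\in P_j$ for some $j$, with $d\le m_{ij}$ and $d'\le m_{kj}$.

Fix $j,d,d'$. Different vertices $w$ give different pairs
\[
\big(\phi(p)+\phi(w),\ \phi(\tilde p)+\phi(w)\big)\in S_{ijd}\times S_{kjd'},
\]
all with difference $z=\phi(p)-\phi(\tilde p)$. If $z=0$, then $i\ne k$, so the two sets are disjoint and there is no such $w$. If $z\ne0$, there are at most $t_{ij}t_{kj}+o(g)$ of them, by Lemma \ref{lem:parabola} and \eqref{eq:err}.

For a given $j$, each of $d,d'$ determines the other, so there are at most $\min(m_{ij},m_{kj})\le\sqrt{m_{ij}m_{kj}}$ pairs $(d,d')$. By Cauchy--Schwarz and \eqref{eq:t}, the number of representations of $r$ is therefore at most
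\[
\sum_j\sqrt{m_{ij}m_{kj}}\;t_{ij}t_{kj}+o(g)\le(1-\varepsilon)^2g+o(g),
\]
uniformly in $r$. This is at most $g$ for large $n$, so $A$ is $g$-thin. As $\varepsilon$ is arbitrary, \eqref{eq:size} completes the proof. \qed

\section{Proof of Theorem \ref{thm:sidon}}

The upper bound is contained in Theorem \ref{thm:upper} and Proposition \ref{prop:C}. For the lower bound, the vertices will be the primes in $(30,9\sqrt n]$. Put
\[
U=\{dp:\ p\text{ a vertex},\ d\le30,\ dp\le9\sqrt n\}.
\]
Then $|U|=(9H_{30}+o(1))\nu$, where $H_{30}=\sum_{d\le30}1/d=3.99498\cdots$. The cofactors $d$ occurring with a given vertex $p$ form an interval $1,\dots,k(p)$, with $k(p)\le30$.

Fix $0<\varepsilon<1$. We first find a modulus $M$, not much larger than $|U|$, and a completely additive function $\phi$ with values in $\mathbb Z/M\mathbb Z$ that is injective on $U$.

Choose an integer $T$ so large that, in each tiling of Lemma \ref{lem:tile}, the tiles lying inside $\{0,\dots,T-1\}^{10}$ cover a proportion at least $1-\varepsilon$ of this box. For $i\le10$, let $\phi$ take the value $T^{i-1}$ at the $i$th prime. This maps the box bijectively onto $\{0,\dots,T^{10}-1\}$. So for each $k\le30$, any block of $T^{10}$ consecutive residues contains disjoint translates of the $k$-element set $\{\phi(1),\dots,\phi(k)\}$ that cover a proportion at least $1-\varepsilon$ of it.

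Let $M=q^2-1$, where $q$ is the least prime for which $M\ge|U|/(1-\varepsilon)+30T^{10}$. Using separate blocks for different $k$, we can give each vertex $p$ its own translate with $k=k(p)$. Define $\phi(p)$ to be the amount of this translation. Then $\phi$ is injective on $U$, and $M=(1+o(1))|U|/(1-\varepsilon)$.

By a theorem of Bose \cite{Bo}, there is a set $S\subset\mathbb Z/M\mathbb Z$ of size $q$ in which every nonzero residue is a difference in at most one way. Every translate of $S$ has the same property. Consider the integers $dpp'\le n$ with $p\ne p'$ vertices and $dp,dp'\in U$. The region $0<x,y\le9/d$, $xy\le1/d$ has area $(1+\log(81/d))/d$, so the number of these integers is $(\frac12\Sigma+o(1))\nu^2$, where
\[
\Sigma=\sum_{d\le30}\frac{1+\log(81/d)}d=15.783\cdots.
\]
Let $B$ be the set of those with $\phi(dpp')\in S$. After translating $S$, we may assume that $B$ contains a proportion at least $q/M$ of them. Thus
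\begin{equation}\label{eq:sidonsize}
|B|\ge\Big(\sqrt{1-\varepsilon}\ \frac{\sqrt2\,\Sigma}{3\sqrt{H_{30}}}+o(1)\Big)R,
\qquad\text{where}\quad\frac{\sqrt2\,\Sigma}{3\sqrt{H_{30}}}=3.722\cdots.
\end{equation}

Suppose that $dpp'$ and $d'pp'$ both lie in $B$, with $d\ne d'$. Their images in $S$ differ by $\phi(d)-\phi(d')\ne0$, so $d$ and $d'$ determine $\phi(dpp')$. Then $p$ determines $p'$. So by deleting $O(\nu)$ members we may arrange that each member of $B$ is determined by its two vertices.

Now let $a_1a_2=a_3a_4$ with all $a_i\in B$. By the property of $S$, we may assume that $\phi(a_1)=\phi(a_3)$. If $a_1$ and $a_3$ share a vertex $p$, then $a_1/p$ and $a_3/p$ are members of $U$ with the same image, and so $a_1=a_3$. Otherwise both vertices of $a_1$ divide $a_4$, and so $a_1=a_4$. Hence $B$ is a multiplicative Sidon set.

It remains one when we add the primes in $(9\sqrt n,n]$, since these divide no member of $B$. There are $\pi(n)-o(R)$ such primes, so the theorem follows from \eqref{eq:sidonsize} on letting $\varepsilon\to0$. \qed

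\section{Proof of Proposition \ref{prop:C}}

For $t\ge1$ let
\[
h(t)=\sum_{d\le t}\Big(\frac1d-\frac1t\Big)=\int_1^t\frac{\lfloor s\rfloor}{s^2}\,ds.
\]
This function is increasing, and $h(t)\ge\log t-1+\gamma$, where $\gamma$ is Euler's constant. For $0<x\le1$,
\begin{equation}\label{eq:h}
\int_x^\infty m(x,y)\,dy=\sum_{d\le x^{-2}}\Big(\frac1{dx}-x\Big)=\frac{h(x^{-2})}x.
\end{equation}

\subsection{The lower bound}

For $0<x\le1$ put $\ell(x)=1+h(x^{-2})$. With $z=\min(x,y)$, let $W(x,y)=\sqrt{z/\ell(z)}$ when $z\le1$, and $W(x,y)=0$ otherwise.

Since $\ell$ is decreasing and $m\le1/(xy)$, for $x\le1$ we have
\[
\int_0^\infty mW^2\,dy\le\frac{\ell(x)-1}{\ell(x)}+\frac1x\int_0^x\frac{dy}{\ell(y)}\le1.
\]
For $x>1$ the integral is at most $x^{-1}\int_0^{1/x}dy\le1$. So $W$ is admissible, and by \eqref{eq:h},
\[
C\ge2^{3/2}\int_0^1\frac{\ell(x)-1}{\sqrt{x\,\ell(x)}}\,dx.
\]
The function $(w-1)/\sqrt w$ is increasing, and $\ell(x)\ge\max(1,\gamma-2\log x)$. Substituting $w=\gamma-2\log x$, we obtain
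\[
C\ge\sqrt2\,e^{\gamma/4}\int_1^\infty\frac{w-1}{\sqrt w}\,e^{-w/4}\,dw
=\sqrt2\,e^{\gamma/4}\big(4e^{-1/4}+2\sqrt\pi\operatorname{erfc}(1/2)\big)=7.866\cdots.
\]

\subsection{The upper bound}

Let $\lambda(x)=x^{-2/3}$ for $x\le1$ and $\lambda(x)=0$ for $x>1$. Then $\int\lambda=3$, and $\lambda(x)+\lambda(y)>0$ wherever $m(x,y)>0$. If $W$ is admissible, then $\iint(\lambda(x)+\lambda(y))\,mW^2\le6$. By Cauchy--Schwarz and \eqref{eq:C},
\begin{equation}\label{eq:dual}
C^2\le24J,\qquad\text{where}\quad J=\iint_{x<y,\ xy\le1}\frac{m(x,y)}{\lambda(x)+\lambda(y)}\,dx\,dy.
\end{equation}

Write $J=J_1-J_2$, where $J_1$ is the same integral with $\lambda(y)$ omitted. By \eqref{eq:h},
\[
J_1=\int_0^1x^{-1/3}h(x^{-2})\,dx=\frac32\int_1^\infty\frac{\lfloor s\rfloor}{s^{7/3}}\,ds=\frac98\,\zeta(4/3)<4.0511.
\]
For $J_2$, put $r=(x/y)^{2/3}$ and use $m\ge1/(xy)-1$. This gives
\begin{align*}
J_2&=\iint_{x<y\le1}m(x,y)\,\frac{x^{2/3}r}{1+r}\,dx\,dy\\
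&\ge\frac94\int_0^1\frac r{1+r}\,dr-\frac9{16}\int_0^1\frac{r^{5/2}}{1+r}\,dr
\ \ge\ \frac94(1-\log2)-\frac3{32}>0.5966,
\end{align*}
where we used $1+r\ge2\sqrt r$ in the last integral. Hence $J<3.4545$, and \eqref{eq:dual} gives $C^2<82.91$, so that $C<9.11$. \qed

\end{document}
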